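\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\FB}{\operatorname{FB}}
\newcommand{\GFT}{\operatorname{GFT}}
\newcommand{\dd}{\,\mathrm d}

\title{Offers from Data: A Tight $4$-Approximation for Gains from Trade with Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study bilateral trade when the agent who names the price does not know the other agent's distribution and maximizes empirical profit on samples from it.
Deng, Mao, Sivan, Wang, and Wu~\cite{DMSWW} proved that letting the right agent name the price still secures a $1/25.2$ fraction of first-best gains from trade (GFT).
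We determine the exact guarantee when the number of samples, which may be arbitrary, does not depend on their magnitudes.
It is $1/4$, both for a random proposer and for the better of the two proposers.
When the sample size is chosen adaptively and the price earns only an $\alpha$ fraction of the best empirical profit, we improve the guarantee from $\alpha/25.2$ to $\alpha/(2e)$.
The constant $2e$ is optimal as $\alpha\to0$ if the proposer may select her sample size in hindsight.
This bound follows from an exact tail inequality for the welfare of an empirically optimal price, which closes a factor-two gap in~\cite{DMSWW}.
The proof of the $1/4$ guarantee combines a leave-one-out inequality with a random rescaling of the efficient trade region in quantile space.
\end{abstract}

\section{Introduction}

A take-it-or-leave-it offer is one of the oldest ways to arrange a trade.
In \emph{bilateral trade}, a seller with a private cost faces a buyer with a private value, and a trade creates surplus equal to their difference.
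The expected surplus that a mechanism realizes is its \emph{gains from trade} (GFT).
The \emph{first best} trades whenever this surplus is positive.
Myerson and Satterthwaite~\cite{MS} showed that incentives, voluntary participation, and budget balance generally put the first best out of reach.

Simple offers nevertheless recover a constant share of it.
In the \emph{random-offerer mechanism}, a fair coin decides which agent proposes a price.
Deng, Mao, Sivan, and Wang~\cite{DMSW} proved the first constant guarantee for this mechanism.
The guarantee was raised to $1/3.15$ by Fei~\cite{Fei}, to $1/\pi$ by Jo~\cite{Jo}, and to $1/e$ by Bei, Wu, and Zhou~\cite{BWZ}.
All these results assume that the proposer knows the responder's distribution.

A proposer is more likely to have data than a distribution.
She then sets the price that would have earned the most on her samples, a rule known as empirical revenue maximization.
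Without distributional assumptions, no fixed number of samples guarantees her a constant fraction of the optimal profit.
Deng, Mao, Sivan, Wang, and Wu~\cite{DMSWW} discovered that the market fares better than the proposer does.
However many samples are drawn, one of the two offering mechanisms obtains a $1/25.2$ fraction of first-best GFT.
Substituting the profit bound of~\cite{BWZ} into their proof gives $1/(8e)\approx1/21.7$.
These fractions are far below the known-prior guarantee, and the central tail estimate of~\cite{DMSWW} was itself determined only up to a factor of two.
How much efficiency does pricing from samples actually guarantee?

We answer this question exactly for empirical profit maximization with a sample size that is blind to the sampled magnitudes.
The answer is one quarter of the first best.
We also close the gap in the tail estimate, and obtain a $1/(2e)$ guarantee for every adaptive choice of sample size.

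\subsection{Our Results}

Call a sample \emph{profitable} if trading with an agent of that type would create positive surplus.
Sampling is \emph{value-blind} if the decision to stop uses the samples only through which of them are profitable.
This covers drawing $k$ samples, drawing until $k$ profitable samples appear, and letting $k$ be random or depend on the proposer's type.

\begin{theorem}[Main theorem, informal]
If both agents maximize empirical profit and sample in a value-blind way, the random-offerer mechanism obtains at least $1/4$ of first-best GFT.
No larger fraction is guaranteed, even for the better of the two proposers.
\end{theorem}

Since known priors guarantee $1/e$, pricing from samples is strictly less efficient in the worst case.
The formal statements are Theorems~\ref{thm:blind} and~\ref{thm:tight}.

The model of~\cite{DMSWW} is broader in two ways.
Sampling may be \emph{sequential}, that is, governed by any stopping rule, and the price need only earn an $\alpha$ fraction of the best empirical profit.
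Their guarantee in this model is $\alpha/25.2$.
We also allow \emph{retrospective} sampling, in which the proposer inspects the whole stream and then decides how long a prefix to use.
An example is choosing a look-back window after seeing the historical record.

\begin{theorem}[Adaptive sampling, informal]
Under sequential or retrospective sampling, the random-offerer mechanism obtains at least $\alpha/(2e)$ of first-best GFT.
As $\alpha\to0$, the worst-case fraction is $(1+o(1))\alpha/(2e)$ for retrospective sampling and $(1+o(1))\alpha/e$ for value-blind sampling.
\end{theorem}

Behind this result is a bound on the probability that the welfare of the chosen price falls below $\delta$ times the optimal profit.
Deng et al.\ placed the worst-case probability between $\delta/\alpha$ and $2\delta/\alpha$.
We show that it equals $\delta/\alpha$ (Proposition~\ref{prop:tail}).
Table~\ref{tab} summarizes the GFT bounds.
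We do not determine the exact fraction for sequential sampling, nor for retrospective sampling at $\alpha=1$.

\begin{table}[h]
\centering
\begin{tabular}{lccc}
\toprule
Sampling & Guarantee in~\cite{DMSWW} & This paper, $\alpha=1$ & This paper, $\alpha\to0$\\
\midrule
Value-blind & $\alpha/25.2$ & exactly $1/4$ & $\sim\alpha/e$\\
Sequential & $\alpha/25.2$ & in $[1/(2e),\,1/4]$ & in $[\alpha/(2e),\,(1+o(1))\alpha/e]$\\
Retrospective & --- & in $[1/(2e),\,1/4]$ & $\sim\alpha/(2e)$\\
\bottomrule
\end{tabular}
\caption{Worst-case fraction of first-best GFT.}\label{tab}
\end{table}

\subsection{Technical overview}

The analysis in~\cite{DMSWW} first compares the welfare of an empirical price with the optimal profit, and then compares optimal profits with the first best.
Even with the best constants, $1/2$ and $1/e$, these two steps yield only $1/(2e)$.
To reach $1/4$, we replace optimal profit by a different intermediate benchmark.

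\paragraph{A benchmark that samples can match.}
Fix the proposer's type, and let $f(x)$ be the surplus with a responder of rank $x$, where small ranks are the most attractive.
The price accepted by the best $x$ mass earns $xf(x)$.
We show that the expected welfare of the empirically optimal price is at least
\[
 \frac1y\int_0^y xf(x)\dd x
\]
for every $y$ up to the probability of positive surplus.
There is no further constant loss and no dependence on the sample size.
The proof treats the responder as one more sample and lets each sample in turn face the price computed from the others.

\paragraph{From the benchmark to the first best.}
The benchmark forces the quantile of the price to be uniform on an initial interval, but leaves the length of the interval free.
To choose these lengths, we rescale the efficient region in quantile space and read prices off its boundary, a technique of Bei, Li, Wu, and Zhou~\cite{BLWZ} and Bei, Wu, and Zhou~\cite{BWZ}.
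The two scale factors in~\cite{BWZ} have a fixed product.
Ours are independent and uniform on $(0,1)$.
Conditional on one factor, the other supplies exactly the uniform quantile that the benchmark requires.
The expected seller and buyer profits then sum to exactly half of the first best.

\paragraph{Adaptive sampling.}
A price with low welfare can be empirically attractive only if a certain running average exceeds its mean by a large factor.
Doob's maximal inequality for averages controls this event for all sample sizes at once.

\paragraph{Tightness.}
In our example, a seller with many samples prices so high that she realizes almost none of the surplus.
A buyer with one sample offers the sampled cost and is refused half of the time.
Placing this market next to its mirror image makes both proposers equally inefficient.

\subsection{Other related work}

\paragraph{Known priors.}
Br\"ustle et al.~\cite{BCWZ} showed that the random offerer obtains half of the GFT of the best feasible mechanism.
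Instances on which it obtains less than half of the first best appear, among other places, in~\cite{Jo,SC}.

\paragraph{Pricing from few samples.}
Dhangwatnotai, Roughgarden, and Yan~\cite{DRY} observed that pricing at one sample earns the area under the revenue curve.
Our benchmark is this area, computed on a top quantile interval.
Babaioff et al.~\cite{BGMM} study the revenue of empirical revenue maximization with two samples from a regular distribution.
We bound welfare and assume no regularity.

\paragraph{Samples held by the designer.}
Single-sample mechanisms approximate GFT when the two distributions are identical or stochastically ordered~\cite{BGG,HPS}.
Shi, Liu, and Wan~\cite{SLW} study how many samples are needed to learn a nearly optimal mechanism.
In our setting the agents hold the samples and decide how many to use.

\paragraph{Technical connections.}
Offering each bidder the optimal price for the remaining bids is the deterministic optimal price auction, whose revenue can be an arbitrarily small fraction of the best single-price revenue~\cite{GHKSW}.
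Lemma~\ref{lem:loo} is a welfare bound for this auction.
The idea of comparing sample-based welfare with profit is due to~\cite{DMSWW}.
From~\cite{BWZ} we take the price rules on a rescaled region and, for the bounds involving $e$, the profit inequality in Theorem~\ref{thm:bwz}.

\section{Preliminaries}

\subsection{Model and notation}

The buyer's value $v$ and the seller's cost $c$ are independent, nonnegative, and integrable.
Write $\FB:=\E[\max\{v-c,0\}]$, and assume $\FB>0$.

Let $Q_B$ be a nonincreasing and $Q_S$ a nondecreasing function on $(0,1)$ such that $v=Q_B(\rho)$ and $c=Q_S(\sigma)$ for independent uniform ranks $\rho,\sigma$.
Atoms are allowed.
The \emph{efficient region} is
\[
 \cD:=\{(\rho,\sigma)\in(0,1)^2: Q_B(\rho)>Q_S(\sigma)\}.
\]
Its section at seller rank $\sigma$ is an initial interval, whose length we call $\ell_B(\sigma)$.
Its section at buyer rank $\rho$ is an initial interval of length $\ell_S(\rho)$.
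Both length functions are nonincreasing, and
\[
 \FB=\int_\cD\bigl(Q_B(\rho)-Q_S(\sigma)\bigr)\dd\rho\dd\sigma .
\]

\subsection{Pricing from samples}

We describe both proposers in one notation.
Fix the proposer's type, and let $Z:=v-c$, which is random through the responder's type.
An offer is specified by a \emph{margin} $r\ge0$: a seller asks $c+r$, and a buyer bids $v-r$.
The responder accepts when $Z\ge r$.
The welfare and profit of the offer, and the optimal profit, are
\[
 W(r):=\E[Z\1\{Z\ge r\}],\qquad R(r):=r\,\Prb[Z\ge r],\qquad R^*:=\sup_{r>0}R(r).
\]
The function $W$ is nonnegative and nonincreasing, and $W\ge R$.

Put $\ell:=\Prb[Z>0]$.
The \emph{surplus curve} $f$ is $Q_B(\cdot)-c$ for a seller and $v-Q_S(\cdot)$ for a buyer.
It is nonincreasing and positive on $(0,\ell)$.
Conditional on $Z>0$, the surplus is distributed as $f(U)$ with $U$ uniform on $(0,\ell)$.
Types with $\ell=0$ have $W\equiv0$ and can be ignored.

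The proposer has private randomness and a stream of independent samples of the responder's type, both independent of the actual types.
The samples give independent copies $Z_1,Z_2,\dots$ of $Z$, and sample $i$ is \emph{profitable} if $Z_i>0$.
The \emph{empirical profit} of a margin $r$ on a finite list is $r$ times the number of entries that are at least $r$.

Fix $\alpha\in(0,1]$.
If the list has a positive entry, a margin is \emph{$\alpha$-optimal} when its empirical profit is at least $\alpha$ times the maximum.
Otherwise only the margin $0$ is $\alpha$-optimal.
Raising a positive margin to the next entry does not reduce its empirical profit.
Hence a highest $\alpha$-optimal margin exists, and it depends only on the multiset of positive entries.

An \emph{$\alpha$-empirical strategy} measurably selects a finite sample size $N$ and a margin that is $\alpha$-optimal for $Z_1,\dots,Z_N$.
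Given the proposer's type and private randomness, the strategy is
\begin{itemize}
\item \emph{value-blind} if $N$ is a stopping time for the indicators $\1\{Z_i>0\}$;
\item \emph{sequential} if $N$ is a stopping time for the samples;
\item \emph{retrospective} if $N$ is an arbitrary function of the stream.
\end{itemize}
Each class contains the preceding one.
The sequential class includes the strategies of~\cite[Definitions~2.1 and~2.2]{DMSWW}, where $\alpha$ is called $c$.

Let $\GFT_S$ be the expectation of $W(r)$ over the seller's type and her margin, and define $\GFT_B$ likewise for the buyer.
The random-offerer mechanism obtains $\frac12(\GFT_S+\GFT_B)$.
We prove all guarantees for this average and all impossibility results for $\max\{\GFT_S,\GFT_B\}$, so each result applies to both quantities.

\subsection{Profit benchmarks}

Let $\Pi_S$ and $\Pi_B$ be the expectations of $R^*$ over the seller's and the buyer's type, respectively.
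The following is Theorem~3.5 of~\cite{BWZ} applied to the region $\cD$.
The $1/4$ guarantee does not use it.

\begin{theorem}[Bei, Wu, and Zhou~\cite{BWZ}]\label{thm:bwz}
For independent, nonnegative, integrable $v$ and $c$, we have $\frac12(\Pi_S+\Pi_B)\ge\frac1e\FB$.
\end{theorem}

\section{A \texorpdfstring{$4$}{4}-Approximation for Value-Blind Sampling}

\begin{theorem}[Main theorem]\label{thm:blind}
If both agents use value-blind $\alpha$-empirical strategies, then
\[
 \frac{\GFT_S+\GFT_B}2\ \ge\ \max\Bigl\{\frac\alpha4,\ \frac{\alpha}{(1+\alpha)e}\Bigr\}\cdot\FB .
\]
In particular, exact empirical profit maximization obtains at least $\FB/4$.
\end{theorem}

Section~\ref{sec:type} states a welfare bound for a single proposer type.
Section~\ref{sec:assemble} derives the theorem from it, and Section~\ref{sec:loo} proves it.

\subsection{A welfare bound for one type}\label{sec:type}

\begin{proposition}\label{prop:type}
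Fix a proposer type with $\ell>0$, and let $r$ be the margin chosen by a value-blind $\alpha$-empirical strategy.
Then
\begin{align}
 \E[W(r)]&\ge\frac\alpha y\int_0^y xf(x)\dd x
   =\alpha\int_0^1\theta y\,f(\theta y)\dd\theta
   \qquad\text{for every }y\in(0,\ell],\label{eq:area}\\
 \E[W(r)]&\ge\frac{\alpha}{1+\alpha}\,R^*.\label{eq:blindprofit}
\end{align}
\end{proposition}

Taking $y=\ell$ for every type is not enough to prove the theorem.
Most of the surplus may come from rare responders, and the bound then requires a much smaller $y$.
We next choose $y$ for all types of both agents together.

\subsection{From one type to the approximation guarantee}\label{sec:assemble}

For $\theta,\eta\in(0,1)$, shrink $\cD$ by the factor $\theta$ along the buyer axis and by $\eta$ along the seller axis.
The sections of the resulting region have lengths
\[
 a(\sigma):=\theta\,\ell_B(\sigma/\eta)\quad(\sigma<\eta),
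 \qquad
 b(\rho):=\eta\,\ell_S(\rho/\theta)\quad(\rho<\theta).
\]
As in~\cite{BWZ}, consider the profits from pricing at the ends of these sections:
\begin{align*}
 \pi_S(\theta,\eta)&:=\int_0^\eta a(\sigma)\bigl(Q_B(a(\sigma))-Q_S(\sigma)\bigr)\dd\sigma,\\
 \pi_B(\theta,\eta)&:=\int_0^\theta b(\rho)\bigl(Q_B(\rho)-Q_S(b(\rho))\bigr)\dd\rho .
\end{align*}
A section of length zero contributes zero.

\begin{lemma}[Uniform rescaling identity]\label{lem:identity}
We have
\[
 \int_0^1\!\!\int_0^1\bigl(\pi_S(\theta,\eta)+\pi_B(\theta,\eta)\bigr)\dd\theta\dd\eta=\frac12\FB .
\]
\end{lemma}

\begin{proof}
For an integrable $Q\ge0$ on $(0,1)$ and $t\in(0,1]$, define
\[
 I_Q(s,t):=st\,Q(st)+\int_0^{st}Q(u)\dd u,
\]
and set $I_Q(s,0):=0$.
A change of variables in the first term and Tonelli's theorem in the second give
\begin{equation}\label{eq:onedim}
 \int_0^1I_Q(s,t)\dd s
 =\int_0^t\frac ut\,Q(u)\dd u+\int_0^t\Bigl(1-\frac ut\Bigr)Q(u)\dd u
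 =\int_0^tQ(u)\dd u .
\end{equation}

Substitute $\sigma\mapsto\eta\sigma$ in $\pi_S$ and $\rho\mapsto\theta\rho$ in $\pi_B$.
This gives
\begin{align*}
 \pi_S&=\eta\int_0^1\theta\ell_B(\sigma)\,Q_B(\theta\ell_B(\sigma))\dd\sigma
        -\theta\eta\int_\cD Q_S(\eta\sigma)\dd\rho\dd\sigma,\\
 \pi_B&=\theta\eta\int_\cD Q_B(\theta\rho)\dd\rho\dd\sigma
        -\theta\int_0^1\eta\ell_S(\rho)\,Q_S(\eta\ell_S(\rho))\dd\rho .
\end{align*}
Evaluate the integral of $Q_B(\theta\rho)$ over $\cD$ at fixed $\sigma$, and that of $Q_S(\eta\sigma)$ at fixed $\rho$.
Adding the two lines yields
\[
 \pi_S+\pi_B
 =\eta\int_0^1I_{Q_B}\bigl(\theta,\ell_B(\sigma)\bigr)\dd\sigma
  -\theta\int_0^1I_{Q_S}\bigl(\eta,\ell_S(\rho)\bigr)\dd\rho .
\]
By \eqref{eq:onedim} and Tonelli's theorem, the first term integrates over $(\theta,\eta)$ to $\frac12\int_\cD Q_B$, and the second to $\frac12\int_\cD Q_S$.
Both are finite, and their difference is $\frac12\FB$.
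\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blind}]
Fix $\eta\in(0,1)$.
A seller of rank $\sigma<\eta$ has $\ell=\ell_B(\sigma)\ge\ell_B(\sigma/\eta)$.
We may therefore apply \eqref{eq:area} to her with $y=\ell_B(\sigma/\eta)$ whenever this length is positive.
Every other seller type generates nonnegative welfare.
Integrating over $\sigma$ gives
\[
 \GFT_S\ge\alpha\int_0^1\pi_S(\theta,\eta)\dd\theta\qquad\text{for every }\eta .
\]
The same argument with $y=\ell_S(\rho/\theta)$ gives
\[
 \GFT_B\ge\alpha\int_0^1\pi_B(\theta,\eta)\dd\eta\qquad\text{for every }\theta .
\]
Average the first inequality over $\eta$ and the second over $\theta$.
By Lemma~\ref{lem:identity}, $\GFT_S+\GFT_B\ge\frac\alpha2\FB$, which is the first bound.

For the second bound, average \eqref{eq:blindprofit} over each agent's type and apply Theorem~\ref{thm:bwz}.
\end{proof}

\subsection{Proof of the welfare bound}\label{sec:loo}

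We begin with a deterministic statement.
Given a list of positive numbers, call an entry \emph{served} if it is at least the highest $\alpha$-optimal margin of the list obtained by deleting that entry.

\begin{lemma}[Leave-one-out bound]\label{lem:loo}
Let $z_1\ge\dots\ge z_n>0$, and let $T$ be the sum of the served entries.
Then $T\ge z_1$, and $T\ge\alpha(m-1)z_m$ for every $m\le n$.
\end{lemma}

\begin{proof}
An $\alpha$-optimal margin never exceeds the largest entry of a nonempty positive list, and it is zero for the empty list.
So $z_1$ is served.

Fix $m\ge2$, and put $\beta:=(m-1)z_m>0$.
Let $i$ be the least index with $iz_i\ge\alpha\beta$.
Since $(m-1)z_{m-1}\ge\beta$, this index exists and $i\le m-1$.

We claim that every $j\le i$ is served.
After $z_j$ is deleted, at least $m-1$ entries are at least $z_m$, so the maximum empirical profit is at least $\beta$.
A margin $r>z_j$ is met by exactly the entries $z_1,\dots,z_h$ for some $h<j$.
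Its empirical profit is zero if $h=0$.
Otherwise it is $hr\le hz_h<\alpha\beta$, by the minimality of $i$.
Thus no margin above $z_j$ is $\alpha$-optimal, which proves the claim.
It follows that $T\ge z_1+\dots+z_i\ge iz_i\ge\alpha\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:type}]
Condition on the proposer's private randomness and on the entire sequence of indicators $\1\{Z_i>0\}$.
Because the strategy is value-blind, this fixes the number $k\ge0$ of profitable samples that she uses.
These samples remain independent, each with the law of $Z$ given $Z>0$.
Since $W$ is nonincreasing, we may assume that she chooses the highest $\alpha$-optimal margin.

The responder creates surplus only if $Z>0$, an event of probability $\ell$.
On this event, the responder and the $k$ samples form $n:=k+1$ independent values $f(U_1),\dots,f(U_n)$, with each $U_i$ uniform on $(0,\ell)$.
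The responder accepts exactly when his entry in this list is served.
Sort the list by rank as $z_1\ge\dots\ge z_n$, and let $T$ be as in Lemma~\ref{lem:loo}.
Exchangeability gives
\begin{equation}\label{eq:exch}
 \E[W(r)]=\frac\ell n\,\E[T].
\end{equation}

To prove \eqref{eq:area}, let $M$ be the number of ranks below $y$, and put
\[
 A:=\frac1{y^2}\int_0^yxf(x)\dd x .
\]
Given $M$, the entries $z_1,\dots,z_M$ are the sorted values of $f$ at $M$ independent uniform points of $(0,y)$.
We claim that $\E[T\mid M]\ge\alpha MA$.
This is trivial for $M=0$.
For $M=1$, it follows from $T\ge z_1$ and $\frac1y\int_0^yf\ge A$.
For $M\ge2$, average the bound of Lemma~\ref{lem:loo} over $m=2,\dots,M$:
\[
 T\ge\frac\alpha{M-1}\sum_{m=2}^M(m-1)z_m
  =\frac\alpha{M-1}\sum_{1\le i<m\le M}\min\{z_i,z_m\}.
\]
The larger of two independent uniform points of $(0,y)$ has density $2x/y^2$, so the minimum of their $f$-values has mean $2A$.
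There are $M(M-1)/2$ pairs, and the claim follows.
Since $\E[M]=ny/\ell$, equation \eqref{eq:exch} gives $\E[W(r)]\ge\alpha yA$, which is \eqref{eq:area}.

To prove \eqref{eq:blindprofit}, note that for every $m$,
\[
 mz_m\le z_1+(m-1)z_m\le(1+1/\alpha)\,T .
\]
Hence the empirical profit of any fixed margin $p>0$ on the full list is at most $(1+1/\alpha)T$.
Its expectation is $nR(p)/\ell$.
By \eqref{eq:exch}, $R(p)\le(1+1/\alpha)\E[W(r)]$, and we take the supremum over $p$.

Neither bound depends on $k$, so both survive removing the conditioning.
\end{proof}

\section{A \texorpdfstring{$2e$}{2e}-Approximation for Adaptive Sampling}

Once the sample size depends on the sampled magnitudes, the responder is no longer exchangeable with the samples in use.
We instead control all sample sizes simultaneously.

\begin{theorem}\label{thm:adaptive}
If both agents use $\alpha$-empirical strategies, which may be sequential or retrospective, then
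\[
 \frac{\GFT_S+\GFT_B}2\ge\frac\alpha{2e}\,\FB .
\]
\end{theorem}

We use Doob's maximal inequality for the backward martingale of sample means (see, e.g., \cite{Durrett}).
If $X_1,X_2,\dots$ are i.i.d.\ and nonnegative, and $\lambda>0$, then
\begin{equation}\label{eq:doob}
 \Prb\bigl[\exists n\ge1:\ X_1+\dots+X_n\ge\lambda n\bigr]\le\E[X_1]/\lambda .
\end{equation}

\begin{proposition}[Exact tail bound]\label{prop:tail}
Fix a proposer type with $\ell>0$, and let $r$ be the margin chosen by any $\alpha$-empirical strategy.
For every $\delta>0$,
\[
 \Prb\bigl[W(r)<\delta R^*\bigr]\le\delta/\alpha .
\]
Consequently, $\E[W(r)]\ge\frac\alpha2R^*$.
\end{proposition}

\begin{proof}
Put $t:=\delta R^*$, and fix $p>0$ with $R(p)>0$.
It suffices to prove
\[
 \Prb[W(r)<t]\le\frac{t}{\alpha R(p)}
\]
and then let $R(p)$ approach $R^*$.
We may assume $t<\alpha R(p)$.

The set $I:=\{s\ge0:W(s)<t\}$ is an interval that is unbounded above.
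It lies in $(p,\infty)$, because $W(p)\ge R(p)>t$.
By monotone convergence at its left endpoint,
\[
 \E[Z\1\{Z\in I\}]\le t .
\]
Let $Y_1,Y_2,\dots$ be the subsequence of samples that are at least $p$.
They are i.i.d.\ with the law of $Z$ given $Z\ge p$.
So the variables $X_i:=Y_i\1\{Y_i\in I\}$ have mean at most $t/\Prb[Z\ge p]$.

Suppose that $r\in I$, and let $n$ be the number of samples among $Z_1,\dots,Z_N$ that are at least $p$.
Since $r>p>0$, the margin $r$ has positive empirical profit, so $n\ge1$.
Every sample that meets $r$ lies in $I$ and is at least $r$.
The empirical profit of $r$ is therefore at most $X_1+\dots+X_n$.
It is also at least $\alpha pn$, by comparison with the margin $p$.
Thus the event in \eqref{eq:doob} occurs with $\lambda=\alpha p$, however $N$ was chosen.
Its probability is at most $t/(\alpha p\,\Prb[Z\ge p])=t/(\alpha R(p))$, as required.

Finally, $\E[W(r)]\ge R^*\int_0^\alpha(1-\delta/\alpha)\dd\delta=\frac\alpha2R^*$.
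\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
Proposition~\ref{prop:tail} gives $\GFT_S\ge\frac\alpha2\Pi_S$ and $\GFT_B\ge\frac\alpha2\Pi_B$.
Now apply Theorem~\ref{thm:bwz}.
\end{proof}

The tail bound cannot be improved.
For every $\delta\le\alpha$, Deng et al.~\cite[Proposition~4.3]{DMSWW} give a distribution and a sequential strategy for which the probability is exactly $\delta/\alpha$.
For $\alpha=1$, the expectation bound is also tight.
If $Z$ is uniform on $[1,1+\varepsilon]$ and one sample is drawn, then $R^*\ge1$ and $\E[W(r)]\le(1+\varepsilon)/2$.

\section{Matching Upper Bounds}

We first show that $1/4$ is optimal for exact empirical profit maximization.
We then show that the bounds $\alpha/((1+\alpha)e)$ and $\alpha/(2e)$ are asymptotically optimal as $\alpha\to0$.

\subsection{Exact empirical profit maximization}

\begin{theorem}[Tightness]\label{thm:tight}
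For every $\varepsilon>0$, there are bounded distributions and value-blind $1$-empirical strategies such that
\[
 \max\{\GFT_S,\GFT_B\}\le\Bigl(\frac14+\varepsilon\Bigr)\FB .
\]
\end{theorem}

\begin{proof}
Throughout, both agents choose the highest empirically optimal margin.

\emph{A market in which the random offerer gets one quarter.}
Fix an integer $m\ge1$.
Let $v_0\in\{1,2,4,\dots,2^m\}$ have the equal-revenue law $\Prb[v_0\ge2^j]=2^{-j}$, and let $c_0$ be uniform on $[\frac12,1]$.
Then $v_0>c_0$ almost surely and $\E[v_0]=1+m/2$.
The first best of this market is $\Phi:=m/2+1/4$.

Let the seller draw $k$ samples.
At cost $c_0$, the price $2^j$ has true profit $1-c_02^{-j}$.
The price $2^m$ therefore beats every other support point by at least $2^{-m-1}$, whatever the cost.
By the law of large numbers, the probability that she chooses $2^m$ tends to one as $k\to\infty$.
This price generates GFT at most $1$.
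Fix $k$ so large that her offers generate expected GFT $g_S\le2$.

Let the buyer draw one sample.
He offers the sampled cost, which is accepted with probability $1/2$ independently of $v_0$.
His offers generate expected GFT $g_B\le\E[v_0]/2=m/4+1/2$.
Hence
\begin{equation}\label{eq:block}
 \frac{g_S+g_B}{2\Phi}\le\frac{m/4+5/2}{m+1/2}\longrightarrow\frac14
 \qquad(m\to\infty).
\end{equation}

\emph{Making both proposers equally inefficient.}
Put $H:=2^{m+1}+1$, and fix a small $\delta>0$.
Using independent copies of $v_0$ and $c_0$, define
\[
 v:=\begin{cases}v_0&\text{with probability }1-\delta,\\ H-c_0&\text{with probability }\delta,\end{cases}
 \qquad
 c:=\begin{cases}c_0&\text{with probability }\delta,\\ H-v_0&\text{with probability }1-\delta.\end{cases}
\]
Call the types in the first rows \emph{low} and those in the second rows \emph{high}.
Every high type exceeds every low type.
Low sellers and high buyers draw $k$ samples.
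Low buyers and high sellers sample until the first profitable sample appears.
These strategies are value-blind.
The reflection $x\mapsto H-x$ exchanges the two agents together with their strategies, so $\GFT_S=\GFT_B$.

The low--low and high--high pairs give $\FB\ge2\delta(1-\delta)\Phi$.
For a low seller, the $k$ samples and the actual buyer are all low except with probability at most $(k+1)\delta$.
Her expected GFT is therefore at most $g_S+(k+1)\delta H$.
For a high seller, the profitable buyers are almost surely exactly the high ones.
She faces one with probability $\delta$, and she then plays the reflected role of the one-sample buyer.
Her expected GFT is $\delta g_B$.
Consequently,
\[
 \frac{\GFT_S}{\FB}\le\frac{g_S+g_B+(k+1)\delta H}{2(1-\delta)\Phi}.
\]
Choose $m$ large in \eqref{eq:block}, and then choose $\delta$ small.
\end{proof}

\subsection{Approximate empirical profit maximization}

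\begin{theorem}\label{thm:small}
For every $\varepsilon>0$, there are bounded distributions for which the following hold for all sufficiently small $\alpha$.
\begin{enumerate}
\item Some value-blind $\alpha$-empirical strategies have $\max\{\GFT_S,\GFT_B\}\le(1+\varepsilon)\frac\alpha e\FB$.
\item Some retrospective $\alpha$-empirical strategies have $\max\{\GFT_S,\GFT_B\}\le(1+\varepsilon)\frac\alpha{2e}\FB$.
\end{enumerate}
\end{theorem}

The proof uses Tak\'acs's ballot theorem~\cite{Takacs}.
If $C_1,\dots,C_J$ are the partial sums of i.i.d.\ nonnegative integer-valued random variables, then
\begin{equation}\label{eq:ballot}
 \Prb[C_j<j\text{ for all }j\le J\mid C_J]=\max\{1-C_J/J,\,0\}.
\end{equation}

\begin{lemma}\label{lem:windows}
Fix an integer $J\ge1$ and $\gamma\in(0,1]$.
Suppose that $Z$ is atomless and has essential supremum $\bar z\in(0,\infty)$.
For each $\alpha\le1/2$, there is an $\alpha$-empirical strategy, value-blind if $J=1$, such that $\E[W(r)]\le3\alpha\bar z$ and
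\[
 \limsup_{\alpha\to0}\frac{\E[W(r)]}\alpha\le(1+\gamma)\,\frac{J+1}{2J}\,R^* .
\]
\end{lemma}

\begin{proof}
The strategy counts only profitable samples.
Conditioning on $Z>0$ divides both $W$ and $R^*$ by $\ell\le1$, so we may assume $\ell=1$.
Write $Z_i=f(U_i)$ with independent uniform ranks $U_i$.
Since $Z$ is atomless, $f$ is strictly decreasing and $W(f(x))\le\bar zx$.
Also, $f(x)\to\bar z$ as $x\to0$.

Set
\[
 K:=\Bigl\lfloor\frac{\bar z}{(1+\gamma)\alpha R^*}\Bigr\rfloor .
\]
Since $R^*\le\bar z$, we have $K\ge1$ and $1/(K+1)\le2\alpha$.
For $j=1,\dots,J$, let $r_j$ be the highest $\alpha$-optimal margin for the first $jK$ samples.
The strategy chooses $r:=\max_jr_j$, together with a sample size that attains this maximum.

\emph{A bound that always holds.}
Let $s:=\lceil\alpha K\rceil$, and let $z_1>\dots>z_K$ be the first $K$ samples in sorted order.
Let $i$ maximize $iz_i$.
If $i\le s$, then $r_1\ge z_i\ge z_s$.
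If $i>s$, then $sz_s\ge\alpha Kz_i\ge\alpha iz_i$, so again $r_1\ge z_s$.
Thus $W(r)\le\bar zY$, where $Y$ is the $s$-th smallest of $U_1,\dots,U_K$.
The moments of this order statistic satisfy
\[
 \E[Y]=\frac s{K+1}\le3\alpha,
 \qquad
 \E[Y^2]=\frac{s(s+1)}{(K+1)(K+2)}\le18\alpha^2 .
\]
This proves the first assertion.

\emph{The typical margin.}
Let $X_j$ be the $j$-th smallest of $U_1,\dots,U_{jK}$.
On the first $jK$ samples, the margin $f(X_j)$ has empirical profit per sample
\[
 \frac{f(X_j)}K\ge(1+\gamma)\,\alpha R^*\,\frac{f(X_j)}{\bar z}.
\]
As $\alpha\to0$, we have $K\to\infty$ and $f(X_j)\to\bar z$ in probability.
The maximum empirical profit per sample tends to $R^*$ in probability, by the Glivenko--Cantelli theorem and the bound $Z\le\bar z$.
So, with probability tending to one, each $f(X_j)$ is $\alpha$-optimal for its $jK$ samples.
On this event $W(r)\le\bar zX$, where $X:=\min_{j\le J}X_j$.
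By Cauchy--Schwarz and the bound on $\E[Y^2]$, the complementary event contributes $o(\alpha)$ to $\E[W(r)]$.

It remains to compute $\E[X]$.
For $x\in(0,1)$, let $C_j$ count the ranks at most $x$ among $U_1,\dots,U_{jK}$.
Then $X>x$ exactly when $C_j<j$ for all $j\le J$.
Moreover, $\int_0^1\Prb[C_J=i]\dd x=1/(JK+1)$ for each $i\in\{0,\dots,JK\}$, by the beta integral.
Hence \eqref{eq:ballot} gives
\[
 \E[X]=\int_0^1\Prb[X>x]\dd x
 =\frac1{JK+1}\sum_{i=0}^J\Bigl(1-\frac iJ\Bigr)
 =\frac{J+1}{2(JK+1)} .
\]
The second assertion follows because $\alpha K\to\bar z/((1+\gamma)R^*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
We use a truncated version of the mirrored exponential instance that also appears in~\cite{BM,BWZ}.
Fix $L>2$, and put $d:=1-e^{-L}$.
Let $v$ have density $e^{-x}/d$ on $[0,L]$, and let $c$ have density $e^{x-L}/d$ on $[0,L]$.
Then
\[
 \FB=\int_0^L\Prb[v>p]\,\Prb[c<p]\dd p
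 =\frac{e^{-L}}{d^2}\int_0^L(1-e^{p-L})(1-e^{-p})\dd p
 \ge\frac{(L-2)e^{-L}}{d^2}.
\]
A seller with cost $c$ has $R^*\le\sup_{r>0}re^{-c-r}/d=e^{-c-1}/d$.
Averaging over $c$ and using symmetry,
\[
 \Pi_B=\Pi_S\le\frac{Le^{-L-1}}{d^2}\le\frac{L}{e(L-2)}\,\FB .
\]
Let every type use the strategy of Lemma~\ref{lem:windows}.
Since $\E[W(r)]/\alpha\le3L$ for all types, the reverse Fatou lemma gives
\[
 \limsup_{\alpha\to0}\frac{\max\{\GFT_S,\GFT_B\}}{\alpha\,\FB}
 \le(1+\gamma)\,\frac{J+1}{2J}\cdot\frac L{e(L-2)} .
\]
Take $L$ large and $\gamma$ small.
The choice $J=1$ proves the first statement, and a large $J$ proves the second.
\end{proof}

\section{Conclusion}

When proposers maximize empirical profit on value-blind samples, the worst-case efficiency of delegated pricing in bilateral trade is exactly $1/4$.
For every adaptive choice of sample size and every accuracy $\alpha$, the guarantee is at least $\alpha/(2e)$.
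This constant is optimal for retrospective sampling as $\alpha\to0$, and the tail bound behind it is optimal already for sequential sampling.

The main remaining question concerns exact empirical profit maximization under an arbitrary stopping rule, where our bounds are $1/(2e)\approx0.184$ and $1/4$.
We do not know whether optional stopping can push the fraction below $1/4$.
Another direction is to find a model of sample-based offers in matching markets that preserves incentives on both sides.

\end{document}
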